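\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Pa}{\operatorname{Pa}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\inp}{\operatorname{in}}

\title{Materiality Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm can tell from the graph of an influence diagram whether an observation can have positive value of information. An observation is \emph{material} for a decision if some choice of finite domains, probabilities, and utilities makes it costly to ignore. A complete graphical criterion for materiality is known for soluble diagrams, and it has been open whether there is one for diagrams with arbitrary forgetting. We reduce Hilbert's tenth problem to materiality, using diagrams with six utility nodes and independent chance variables. It follows that (i) every sound and effective criterion for discarding observations is incomplete, and (ii) there is no computable bound on the domains needed to exhibit the value of an observation. We also give a six-node diagram with a single utility node on which the criterion of Lee and Bareinboim is incomplete, answering a question of Carey, Lee, and Evans.
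\end{abstract}

\section{Introduction}

Decision makers often observe more than they need. A retail chain, for example, might send a weather forecast to its buyer, its warehouse, and its stores. Before paying to keep the warehouse informed, the chain would like to know whether it could do equally well if the warehouse ignored the forecast. Sometimes the answer depends on prices and probabilities. Sometimes it follows from structure alone: from who observes what, and from which variables enter which payoffs.

This structure is what an \emph{influence diagram} records \citep{HM84}. We work with the \emph{limited memory} diagrams of \citet{LN01}, in which utility is a sum of local terms and a decision need not know what earlier decisions knew. They describe forgetful agents as well as teams whose members share a goal. An observation is \emph{material} for a decision if its value of information \citep{Howard66} is positive in at least one model with the given graph. Removing immaterial observations shrinks the space of policies that must be searched. It also shows that an optimal agent has no need to respond to them, which is the basis of graphical analyses of fairness and safety \citep{Everitt21}.

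Sufficient conditions for immateriality have been studied since the 1990s (see, e.g., \citealp{FZ98,Shachter98,NJ99,NL00}). They are known to be necessary when there is one decision \citep{LB20,Everitt21}. \citet{MCE22} proved that the condition of \citet{NL00} is necessary for observations of chance nodes in \emph{soluble} diagrams, roughly, those that can be solved by backward induction. For insoluble diagrams, \citet{LB20} (LB below) gave a stronger sufficient condition. \citet{CLE24} (CLE below) took up the search for a complete criterion for insoluble diagrams. They proved a partial converse to the result of LB, and asked whether the LB criterion is complete.

We show that there is no complete criterion for general influence diagrams. From a polynomial with integer coefficients, we construct a diagram and an observation that is material iff the polynomial has a zero in the positive integers. The diagram has six utility nodes, and none of its chance nodes has a parent. The unknowns of the polynomial appear as the numbers of actions available to certain decisions. Whenever these numbers fail to form a solution, the decisions can recode their messages so as to make the observation unnecessary, at no cost in utility.

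The reduction uses the fact that utility is a sum of separate terms, as in the formalism of \citet{LN01} and \citet{MCE22}. LB and CLE work with one utility node. For that case we show, by a small example, that the answer to the question of CLE is no. We do not determine whether some other criterion is complete for one utility node.

Earlier hardness results concern problems in which the sets of actions are given. \citet{MCZ12} show that solving a limited memory diagram is NP-hard even at low treewidth. \citet{Berker26} fix an extensive-form decision problem, maximize the gain from extra information over all payoffs, and obtain NP-complete and $\Sigma^p_2$-complete problems. Graphical methods for discarding observations have also been developed for games \citep{MK08} and for decentralized control \citep{MT15}.

Our recoding uses the modular addition familiar from the butterfly network of \citet{ACLY00}. \citet{Li23} proved that it is undecidable whether a network has a code meeting prescribed demands over some common alphabet. That result does not apply directly here, because a graph prescribes neither the demands nor the alphabets. A model can give every decision a different number of actions, and can switch a decision off by giving it only one. The main work is to keep control over all such models.

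\section{Influence Diagrams}

An \emph{influence diagram} $G$ is a finite directed acyclic graph whose nodes are divided into \emph{chance nodes}, \emph{decisions}, and \emph{utility nodes}. Utility nodes have no children. We write $\Pa(V)$ for the set of parents of $V$, and say that a decision \emph{observes} its parents. It observes nothing else; in particular, no recall is assumed.

\subsection{Models and Policies}

A \emph{model} on $G$ specifies
\begin{itemize}
\item a finite nonempty domain $\dom(V)$ for each chance node and each decision $V$;
\item a conditional distribution for each chance node, given its parents;
\item a real-valued function on $\dom(\Pa(U))$ for each utility node $U$.
\end{itemize}
The domain of a set of nodes is the product of their domains, so the empty set has a one-element domain.

A \emph{policy} consists of a \emph{rule} $\pi_D:\dom(\Pa(D))\to\dom(D)$ for each decision $D$. A model and a policy together determine a joint distribution on the nodes. The \emph{value} of the policy is the expected sum of the utility nodes. Allowing randomized rules would change nothing below, since a randomized rule is a mixture of deterministic rules with the same arguments.

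\section{Value of Information}

Suppose that the decision $X$ observes $Z$. A policy \emph{ignores} $Z$ if $\pi_X$ does not depend on the value of $Z$. The other decisions that observe $Z$ may still use it.

\begin{definition}
$Z$ is \emph{material} for $X$ in $G$ if there is a model on $G$ in which no policy of maximum value ignores $Z$. Such a model is a \emph{witness}. If there is no witness, $Z$ is \emph{immaterial} for $X$.
\end{definition}

Thus, a witness is a model in which deleting the edge $Z\to X$ lowers the maximum value.

\subsection{Graphical Criteria}

Since our result is negative, we take a broad view of what counts as a criterion.

\begin{definition}
A \emph{criterion} is a recursively enumerable (r.e.) set of triples $(G,Z,X)$. It is \emph{sound} if it contains only triples in which $Z$ is immaterial for $X$, and \emph{complete} if it contains all such triples.
\end{definition}

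This includes every test based on d-separation, every search over sets or orderings of nodes, and every proof system whose proofs can be checked mechanically.

The following example shows the kind of argument that the LB criterion misses. Let $G_0$ have parentless chance nodes $W,Z$, decisions $A,X,F$, and one utility node $U$, where
\[
\Pa(A)=\{W,Z\},\quad \Pa(X)=\{A,Z\},\quad \Pa(F)=\{X,Z\},\quad \Pa(U)=\{W,Z,F\}.
\]
We can think of $A$, $X$, and $F$ as the buyer, the warehouse, and a store, of $Z$ as the forecast, and of $W$ as something that only the buyer knows.

\begin{proposition}\label{prop:example}
$Z$ is immaterial for $X$ in $G_0$, but the LB criterion does not establish this.
\end{proposition}

\begin{proof}
Fix a model and a policy, and let $k=\min(|\dom(A)|,|\dom(X)|)$. For each value $z$ of $Z$, the decision $F$ takes at most $k$ values as $W$ varies. List these values. In a new policy, let $A$ announce the position in the list of the value that $F$ would have taken, let $X$ pass this position on, and let $F$ look it up in the list for $z$. The new policy ignores $Z$ and has the same value.

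The LB criterion removes a set $\mathbf Z$ of observations from a set $\mathbf X$ of decisions. One of its hypotheses is requirement I in Definition 7 of CLE, which reads as follows. Give each $D\in\mathbf X$ a new parent $\Pi_D$. Let $\mathbf C$ be the least set that contains $\mathbf X$, the original parents of $\mathbf X$ outside $\mathbf Z$, and every decision all of whose parents are in $\mathbf C$. Then $\mathbf C$ must d-separate the nodes $\Pi_D$ from $U$. In $G_0$, if $X\in\mathbf X$ and $Z\in\mathbf Z$, then $X\in\mathbf C$ and $Z\notin\mathbf C$. So the path $\Pi_X\to X\leftarrow Z\to U$ is active, and the requirement fails.
\end{proof}

\section{Ceiling Inequalities}

The proof of Proposition~\ref{prop:example} counts the messages that can pass through a decision and then renames them. In larger diagrams, whether a renaming exists can depend on how the sizes of different domains compare. We need only one kind of comparison.

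Consider variables that range over the positive integers. For an assignment $k=(k_y)$ and a set $P$ of variables, let $k(P)=\prod_{y\in P}k_y$, with $k(\emptyset)=1$.

\begin{definition}
A \emph{ceiling inequality} is a quadruple $(P,Q,R,T)$ of pairwise disjoint finite sets of variables. The assignment $k$ \emph{satisfies} it if
\begin{equation}\label{eq:ceiling}
\left\lceil \frac{k(P)}{k(Q)}\right\rceil k(R)>k(T).
\end{equation}
The members of $P\cup R$ are its \emph{demand} variables, and the members of $Q\cup T$ are its \emph{supply} variables. A \emph{system} is a finite nonempty list of ceiling inequalities, and a \emph{solution} is an assignment that satisfies all of them.
\end{definition}

To interpret \eqref{eq:ceiling}, suppose that two pieces of data, with $k(P)$ and $k(R)$ possible values, are to be encoded by two messages, with $k(Q)$ and $k(T)$ possible values. The first message may depend only on the first piece of data. The inequality says that every such encoding loses information. Taking $P=Q=\emptyset$ gives the ordinary strict inequality $k(R)>k(T)$.

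Our main result is that a diagram can force its witnesses to solve any given system, and that this suffices for undecidability.

\begin{theorem}\label{thm:main}
From a system $\Sigma$ we can compute an influence diagram and an edge $Z\to X$ such that $Z$ is material for $X$ iff $\Sigma$ has a solution. The diagram has six utility nodes, its chance nodes have no parents, and $Z$ is a chance node. Moreover, materiality is r.e.-complete under many-one reductions, and hence undecidable, both in general and for instances of this form.
\end{theorem}

This rules out a complete criterion. It also rules out the usual way of proving one complete, which is to construct a witness of known size whenever the criterion fails.

\begin{theorem}\label{thm:criteria}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item No criterion is both sound and complete. Every sound criterion omits infinitely many immaterial triples with six utility nodes.
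\item There is no computable function $b$ such that every material observation in a diagram with $n$ nodes has a witness whose domains all have size at most $b(n)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:criteria}}

The proof has four steps. We first show that systems can express arithmetic. We then build the diagram. It consists of paths along which messages are relayed, including one path for each variable $y$; the smallest domain on that path plays the role of $k_y$. The decision $X$ needs $Z$ only in order to predict one of the messages. In the third step we show that if $k$ violates any one inequality, then $X$ can be given enough information to work that message out. In the last step we turn a solution into a witness.

We start with arithmetic. We use the theorem of Davis, Putnam, Robinson, and Matiyasevich in the following form: the set of integer polynomials that have a zero in the positive integers is r.e.-complete under many-one reductions \citep{Mat70,Davis73}.

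\begin{lemma}\label{lem:arith}
From an integer polynomial we can compute a system that has a solution iff the polynomial has a zero in the positive integers.
\end{lemma}

\begin{proof}
Call a relation \emph{definable} if it is a projection of the set of solutions of a system. Definable relations are effectively closed under conjunction and existential quantification. In this proof we identify a set of variables with its product.

Let $D,R,T$ be pairwise disjoint sets of variables. We claim that $(D+1)R>T$ is defined by the three ceiling inequalities
\begin{equation}\label{eq:gadget}
u>Dv,\qquad \lceil u/v\rceil\, r>s,\qquad svDR>ruT,
\end{equation}
where $u,v,r,s$ are new. With $a=u/v$ and $b=s/r$, these say that $a>D$ and $\lceil a\rceil>b>aT/(DR)$. If they hold, then
\[
T/R<D\lceil a\rceil/a<D(1+1/a)<D+1.
\]
Conversely, suppose that $T/R<D+1$. A rational $a\in(D,D+1)$ close enough to $D$ satisfies $aT/(DR)<D+1=\lceil a\rceil$, and we can choose a rational $b$ between these two numbers. This proves the claim.

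Taking $R=\emptyset$ defines $D\ge T$. In particular, equality of two variables is definable. We can therefore replace any repeated occurrence of a variable by a new variable that is declared equal to it. Hence $D>T$, $D=T$, and $(D+1)R>T$ are definable for arbitrary monomials. This gives $x=1$ and $xy=z$.

Next, $z=x+1$ holds iff $z>x$ and there are $q,q'$ with
\[
(x+1)q>zq'\qquad\text{and}\qquad (z+1)q'>zq.
\]
Indeed, multiplying these inequalities gives $x+1>z^2/(z+1)>z-1$, so $x+1\ge z$. Conversely, if $z=x+1$, we can choose $1<q/q'<(z+1)/z$.

Finally, addition is definable from successor and multiplication by the identity of \citet{Robinson49}: for positive integers, $x+y=z$ iff $(xz+1)(yz+1)=z^2(xy+1)+1$.

A polynomial equation can be written as $f=g$, where $f$ and $g$ have nonnegative coefficients and positive constant terms. Naming the intermediate values in the evaluation of $f$ and $g$ turns it into a conjunction of equations of the forms $x=1$, $x=y$, $x+y=z$, and $xy=z$ over the positive integers.
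\end{proof}

The next lemma serves only to bound the number of utility nodes. A \emph{coloring} of a system gives each inequality $j$ a color $\chi(j)\in\{0,1,2\}$, in such a way that $\chi(j)\ne\chi(j')$ whenever $j\neq j'$ and a demand variable of $j$ occurs in $j'$.

\begin{lemma}\label{lem:color}
From a system we can compute a colored system that has a solution iff the original one does.
\end{lemma}

\begin{proof}
Give all the original inequalities color $0$. For each variable $x$, write $x_0=x$, introduce new variables $x_1,x_2,\ldots$ as needed, and replace the $h$th occurrence of $x$ as a demand variable by $x_{3h-2}$. For consecutive variables in this list, impose $x_i\ge x_{i+1}$ by a new copy of \eqref{eq:gadget}:
\[
u>x_iv,\qquad \lceil u/v\rceil\, r>s,\qquad svx_i>rux_{i+1}.
\]
Give these three inequalities the colors $i$, $i+2$, and $i+1$, respectively, modulo $3$.

A solution of the old system extends to one of the new system, with every $x_i$ equal to $x$. A solution of the new system solves the old one, since $x\ge x_i$ and the left side of \eqref{eq:ceiling} is nondecreasing in the demand variables.

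Each copy of $u,v,r,s$ occurs only within three inequalities of different colors. The variable $x_i$ is a supply variable only in inequalities of color $i$. It is a demand variable in at most one inequality of color $i+1$ and, if $i\equiv 1$, in one original inequality, whose color is $0\equiv i+2$. So we have a coloring.
\end{proof}

We also record the interpretation of \eqref{eq:ceiling} given above.

\begin{lemma}\label{lem:code}
Let $E,E'$ be finite nonempty sets and $q,t$ positive integers. There are maps $g:E\to\{1,\ldots,q\}$ and $h:E\times E'\to\{1,\ldots,t\}$ such that $(e,e')\mapsto(g(e),h(e,e'))$ is injective iff $\lceil |E|/q\rceil\,|E'|\le t$.
\end{lemma}

\begin{proof}
Given $g$, a suitable $h$ exists iff $|g^{-1}(i)|\,|E'|\le t$ for all $i$. The least possible size of the largest set $g^{-1}(i)$ is $\lceil |E|/q\rceil$.
\end{proof}

\medskip

We now build the diagram. Fix a colored system $\Sigma$, with inequalities $(P_j,Q_j,R_j,T_j)$ for $j=1,\ldots,m$. All chance nodes will be parentless, and therefore independent in every model.

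A \emph{sender} is a decision $A$ whose only parent is a chance node $S_A$, its \emph{source}. Different senders have different sources. A \emph{line} consists of a nonempty set of senders and a directed path of decisions
\[
L_0\to B_1\to L_1\to\cdots\to B_n\to L_n\qquad(n\ge 0).
\]
We call the $L_i$ \emph{relays} and the $B_i$ \emph{ports}. Different lines have no node in common. Each port $B$ comes with a set $\key(B)$ of nodes, and some ports are designated as \emph{tapped}. In addition to the edges of the path, we have the following.
\begin{itemize}
\item $L_0$ observes the senders of the line.
\item For $i\ge1$, both $B_i$ and $L_i$ observe $\key(B_i)$.
\item Each sender $A$ has a \emph{receiver} $F_A$, a decision that observes $L_n$ and the senders of the line other than $A$.
\item Each tapped port $B$ has a \emph{receiver} $F_B$, a decision that observes $B$ and the senders of the line.
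\end{itemize}

For each variable $y$ there is a \emph{size line} $\lambda_y$. It has a \emph{spare} sender $A_{y,0}$, and a sender $A_{y,j}$ for each $j$ with $y\in P_j\cup R_j$. Let
\[
N_j=\{A_{y,j}:y\in P_j\cup R_j\},\qquad N_j'=\{A_{y,j}:y\in P_j\}.
\]
The line $\lambda_y$ has an untapped port $B_{y,j}$ for each $j$ with $y\in Q_j\cup T_j$, in any order. The key of $B_{y,j}$ is $N_j'$ if $y\in Q_j$, and $N_j$ if $y\in T_j$.

For each inequality $j$ there is a chance node $K_j$ and a \emph{signal line}, which has a single sender $V_j$. Its ports are $H_j$, with key $\{V_{j-1}\}$, followed by $M_j$, with key $N_j\cup\{K_j\}$. Both are tapped. For $j=1$ the port $H_1$ is omitted. References below to nodes that do not exist, such as $V_0$ or $H_{m+1}$, should be disregarded.

Let $Z$ be the source of $V_m$. The last decision, $X$, observes $Z$, all the nodes $K_j$, all the ports, and the first relay of every size line. The utility node $U_*$ has parents $V_m$ and $X$.

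We use two properties of this graph repeatedly.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g1} The keys on a line are pairwise disjoint, and consist of nodes $K_j$ and senders of other lines.
\item\label{g2} Every directed path from $S_A$ to $F_A$ passes through $A$ and through every relay and port of the line of $A$.
\end{enumerate}
Property \ref{g1} holds because the sets $N_j$ are disjoint and a variable occurs at most once in each inequality. For \ref{g2}, follow such a path backward from $F_A$, and note that $S_A$ is not an ancestor of any other sender or of any $K_j$.

To see how the pieces fit, take the system with the one inequality $x>y$. The line $\lambda_x$ carries the sender $A=A_{x,1}$, and the line $\lambda_y$ has one port $B$, whose key is $\{A\}$. We will see that $A$ gains nothing by using more values than can pass along $\lambda_x$. If $B$ has at least that many values, it can add $A$ to whatever it is relaying, and the next relay can subtract it again. Then $X$ learns $A$ by comparing $B$ with the first relay of $\lambda_y$. It now knows the key of $M_1$, so it can recover $V_1$ from $M_1$ and has no use for $Z$. In a witness, $A$ must therefore use more values than $B$ has. The spare sender of $\lambda_x$ is there to keep $X$ from reading $A$ directly from the first relay of $\lambda_x$.

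It remains to attach utilities to the receivers. A \emph{task} is a sender or a tapped port, so each task $\tau$ has a receiver $F_\tau$. The \emph{input} of a sender $A$ is $\inp(A)=\{A\}$, and the input of a tapped port $B$ is $\inp(B)=\key(B)$. In both cases $\inp(\tau)$ consists of ancestors of $F_\tau$. A task $\tau'$ \emph{interferes with} a different task $\tau$ if some member of $\inp(\tau')$ is an ancestor of $F_\tau$.

\begin{lemma}\label{lem:classes}
We can compute a division of the tasks into five classes $\Theta_0,\ldots,\Theta_4$ such that no task interferes with another task in its class.
\end{lemma}

\begin{proof}
Put the members of $N_j$ in $\Theta_{\chi(j)}$, the spare senders in $\Theta_3$, and the ports $M_j$ in $\Theta_4$. Then, for $j=1,\ldots,m$ in turn, put $V_j$ in one of $\Theta_0,\ldots,\Theta_3$ that is not $\Theta_{\chi(j)}$ and does not contain $V_{j-1}$. After that, put $H_j$ in one of these four classes that contains none of $V_{j-1},V_j,H_{j-1}$. We check each kind of task $\tau$.
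\begin{itemize}
\item Suppose that $\tau$ is a sender of $\lambda_y$. A task that interferes with it is a port $M_j$, the spare sender of $\lambda_y$, or a member of some $N_j$ such that $y$ occurs in inequality $j$. This settles the case where $\tau$ is the spare sender. If $\tau=A_{y,i}$ with $i\ge1$, then $\tau$ is the only member of $N_i$ on $\lambda_y$, and $\lambda_y$ has no port $B_{y,i}$. So an interfering member of $N_j$ has $j\ne i$, and hence $\chi(j)\ne\chi(i)$.
\item The tasks that interfere with $V_j$ are $V_{j-1}$, $H_j$, $H_{j+1}$, $M_j$, and the members of $N_j$. None is in the class of $V_j$.
\item The tasks that interfere with $H_j$ are $V_{j-1}$, $V_j$, and $H_{j+1}$. None is in the class of $H_j$.
\item No port $M_i$ with $i\ne j$ interferes with $M_j$.\qedhere
\end{itemize}
\end{proof}

For each class $\Theta_i$, add a utility node $U_i$. Its parents are $S_A$ and $F_A$ for each sender $A\in\Theta_i$, together with $\key(B)$ and $F_B$ for each port $B\in\Theta_i$. This completes the diagram $G_\Sigma$. Its utility nodes are $U_0,\ldots,U_4$ and $U_*$.

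\medskip

For the third step, fix an arbitrary model on $G_\Sigma$. The \emph{width} of a line is the least domain size of any of its relays and ports. The \emph{capacity} $c(\tau)$ of a task is the width of its line if $\tau$ is a sender, and $|\dom(\tau)|$ if $\tau$ is a port. For each value $v$ of $V_m$, let $\xi(v)$ be a value of $X$ that maximizes $U_*$ when $V_m=v$.

It is convenient to leave the lines aside and describe only what the receivers end up doing. A \emph{plan} consists of a rule $\alpha_A$ for each sender $A$ and, for each task $\tau$, a function
\[
f_\tau:\dom(\inp(\tau))\to\dom(F_\tau)
\]
that takes at most $c(\tau)$ values. The \emph{value} of the plan is the expected sum of the utility nodes when $A=\alpha_A(S_A)$, $F_\tau=f_\tau(\inp(\tau))$, and $X=\xi(V_m)$. This is well defined, since no relay or port is a parent of a utility node. The plan is \emph{lean} if each $\alpha_A$ takes at most $c(A)$ values.

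The first half of the next proof fixes independent randomness at its best value, a standard device that also underlies the LB criterion. Here we can choose the best value separately for each utility node.

\begin{lemma}\label{lem:plan}
For every policy there is a lean plan whose value is at least as large.
\end{lemma}

\begin{proof}
Take the rules $\alpha_A$ from the policy. Call the sources of the senders in $\inp(\tau)$, together with any $K_j$ in $\inp(\tau)$, the \emph{roots} of $\tau$. Fix a class $\Theta_i$, and let $\mathbf W$ be the set of chance nodes that are not roots of any task in $\Theta_i$. Choose a value $w$ of $\mathbf W$, of positive probability, such that under the policy
\[
\mathbb E[U_i\mid \mathbf W=w]\ge \mathbb E[U_i].
\]
A source is an ancestor of a receiver only if its sender is. So by Lemma~\ref{lem:classes}, for $\tau\in\Theta_i$, every chance ancestor of $F_\tau$ is a root of $\tau$ or belongs to $\mathbf W$. Once $\mathbf W$ is fixed at $w$, composing the rules of the policy therefore expresses $F_\tau$ as a function $f_\tau$ of $\inp(\tau)$.

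If $\tau$ is a sender, then by \ref{g2} this function factors through every relay and port of its line. If $\tau$ is a port, then by \ref{g1} the sources of the senders of its line are not roots of $\tau$. They therefore lie in $\mathbf W$, and $f_\tau$ factors through the port. In either case, $f_\tau$ takes at most $c(\tau)$ values.

The roots of the tasks in $\Theta_i$ are independent of $\mathbf W$, so these functions give $U_i$ the expectation $\mathbb E[U_i\mid\mathbf W=w]$. Do this for each $i$. Since $\xi$ maximizes $U_*$, we obtain a plan whose value is at least that of the policy.

To make the plan lean, fix a sender $A$, say $A\in\Theta_i$. No other task in $\Theta_i$ has $A$ in its input, since $A$ would interfere with that task. Thus, in the plan, $S_A$ and $F_A$ are the only parents of $U_i$ that depend on $S_A$. The other utility nodes depend on $S_A$ only through $A$. Averaging over the remaining chance nodes, we can write the value of the plan as
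\[
\mathbb E\big[\varphi(S_A,f_A(A))+\psi(A)\big],
\]
where the functions $\varphi$ and $\psi$ do not depend on $\alpha_A$. In each nonempty set $f_A^{-1}(x)$, choose an element $a_x$ that maximizes $\psi$. Replace $\alpha_A(s)$ by $a_{f_A(\alpha_A(s))}$. The first term is unchanged, the second does not decrease, and the new rule takes at most $c(A)$ values. Nothing else in the plan has changed, so we can treat the senders one after another.
\end{proof}

Conversely, every lean plan can be carried out, and the untapped ports can carry arbitrary extra messages while this is done.

\begin{lemma}\label{lem:implement}
Fix a lean plan and, for each untapped port $B$, a function $\mu_B$ from $\dom(\key(B))$ to $\{0,\ldots,|\dom(B)|-1\}$. There are rules for all the decisions other than $X$ under which
\begin{enumerate}[label=(\alph*)]
\item the senders and receivers behave as in the plan;
\item for each untapped port $B$, the number $\mu_B(\key(B))$ is determined by $B$ and the first relay of its line;
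\item for each port $B$ of the $j$th signal line, $V_j$ is determined by $B$ and $\key(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a tapped port $B$, number the values of $f_B$ starting from $0$, and let $\mu_B(\key(B))$ be the number of $f_B(\key(B))$. Identify each domain of size $d$ of a relay or port with $\{0,\ldots,d-1\}$.

Consider a line of width $k$. Since the plan is lean, for each of its senders $A$ there is an injection $\iota_A$ from the range of $\alpha_A$ into $\{0,\ldots,k-1\}$. Writing $d_i=|\dom(B_i)|$, use the rules
\begin{align*}
L_0&=\Big(\sum\nolimits_A\iota_A(A)\Big)\bmod k,\\
B_i&=\big(L_{i-1}+\mu_{B_i}(\key(B_i))\big)\bmod d_i,\\
L_i&=\big(B_i-\mu_{B_i}(\key(B_i))\big)\bmod d_i
\end{align*}
on the arguments that occur, and define the rules arbitrarily elsewhere. Since $L_0<k\le d_i$, every relay equals $L_0$, and so lies in its domain.

The receiver $F_A$ subtracts the other senders' contributions from $L_n$, recovers $A$, and outputs $f_A(A)$. The receiver $F_B$ computes $L_0$ from the senders, subtracts it from $B$, and outputs the value of $f_B$ with the resulting number. This proves (a), and the same subtraction proves (b). For (c), subtracting $\mu_B(\key(B))$ from $B$ gives $L_0=\iota_{V_j}(V_j)$.
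\end{proof}

\begin{lemma}\label{lem:immaterial}
If $\Sigma$ has no solution, then $Z$ is immaterial for $X$ in $G_\Sigma$.
\end{lemma}

\begin{proof}
Fix a model, and let $k_y$ be the width of $\lambda_y$. Since $k$ is not a solution, there is a $j$ with
\[
\lceil k(P_j)/k(Q_j)\rceil\,k(R_j)\le k(T_j).
\]
Apply Lemma~\ref{lem:plan} to a policy of maximum value. In the resulting lean plan, $N_j'$ takes at most $k(P_j)$ values and $N_j\setminus N_j'$ takes at most $k(R_j)$ values. By Lemma~\ref{lem:code}, there are a function $g$ of $N_j'$ with at most $k(Q_j)$ values, and a function $h$ of $N_j$ with at most $k(T_j)$ values, that together determine $N_j$ in the plan.

Each port $B_{y,j}$ has at least $k_y$ values. We can therefore write $g$ injectively as a tuple of messages $\mu_{B_{y,j}}$ for $y\in Q_j$, and $h$ as a tuple of messages $\mu_{B_{y,j}}$ for $y\in T_j$. Each message is a function of the key of its port. Give all other untapped ports the message $0$, and take the rules of Lemma~\ref{lem:implement}.

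By part (b) of that lemma, $X$ can compute $g$ and $h$, and hence $N_j$, without using $Z$. It observes $K_j$ and $M_j$, so by part (c) it can compute $V_j$. Applying part (c) to $H_{j+1},\ldots,H_m$ in turn, it can compute $V_m$. Let it output $\xi(V_m)$. The resulting policy ignores $Z$ and has the value of the plan, so it has maximum value.
\end{proof}

\medskip

For the last step, suppose that $k$ is a solution of $\Sigma$. We define a model. The senders, sources, relays, ports, and receivers associated with $\lambda_y$ all have domain $\{0,\ldots,k_y-1\}$. Those associated with signal lines have domain $\{0,1\}$, as does $X$. The node $K_j$ has domain $\dom(N_j)$. All chance nodes are uniformly distributed. Writing $[\,\cdot\,]$ for the indicator of an event, give the receivers and $X$ the following \emph{goals}:
\[
F_A=S_A,\qquad F_{H_j}=V_{j-1},\qquad F_{M_j}=[N_j=K_j],\qquad X=V_m.
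\]
Let $U_i$ be the number of tasks in $\Theta_i$ whose receivers meet their goals, and let $U_*=[X=V_m]$.

A policy is \emph{perfect} if it meets all the goals for all values of the chance nodes. There is a perfect policy. Indeed, the plan in which every sender copies its source and every receiver meets its goal is lean. We can carry it out by Lemma~\ref{lem:implement}, and let $X$ copy $Z$. All values of the chance nodes have positive probability, so the policies of maximum value are exactly the perfect ones.

A perfect policy need not use modular addition. However, the lines have no room to spare, and this gives us all the structure that we need.

\begin{lemma}\label{lem:rigid}
Under a perfect policy, the senders and the nodes $K_j$ take all combinations of values. Moreover, on each line,
\begin{enumerate}[label=(\alph*)]
\item if all senders but one are fixed, $L_0$ is a bijective function of the remaining sender;
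\item if $\key(B_i)$ is fixed, $B_i$ is a bijective function of $L_{i-1}$;
\item every relay is a bijective function of $L_0$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a sender $A$ and the values of all chance nodes other than $S_A$. By \ref{g1}, this fixes the other senders and the keys of its line. The rules then give maps
\[
S_A\mapsto A\mapsto L_0\mapsto B_1\mapsto L_1\mapsto\cdots\mapsto L_n\mapsto F_A
\]
between sets of the same finite size. Their composition is the identity, so each is a bijection. In particular, each sender is a bijective function of its source, which gives the first claim. Parts (a) and (b) follow.

Let $t_i^{\kappa}$ be the bijection $L_{i-1}\mapsto L_i$ obtained when $\key(B_i)=\kappa$. Keep the other senders of the line fixed. The bijections $S_A\mapsto L_0$ and $L_n\mapsto F_A$ do not depend on the keys, so neither does $t_n^{\kappa_n}\circ\cdots\circ t_1^{\kappa_1}$. By \ref{g1} and the first claim, we can vary $\kappa_i$ while holding the other keys fixed. Cancelling the other factors shows that $t_i^{\kappa_i}$ does not depend on $\kappa_i$. This proves (c).
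\end{proof}

\begin{lemma}\label{lem:material}
No perfect policy ignores $Z$. Hence, if $\Sigma$ has a solution, then $Z$ is material for $X$ in $G_\Sigma$.
\end{lemma}

\begin{proof}
Fix a perfect policy. We find two settings of the chance nodes that give $V_m$ different values, but agree on every parent of $X$ other than $Z$. Since $X=V_m$ in both, its rule must then depend on $Z$.

First consider the size lines. When the first relay of such a line is $0$, each of its ports is a function of its key alone, by Lemma~\ref{lem:rigid}(c). So when all these relays are $0$, the ports $B_{y,j}$ with $y\in Q_j$ form a function of $N_j'$ with at most $k(Q_j)$ values. Those with $y\in T_j$ form a function of $N_j$ with at most $k(T_j)$ values. Since $k$ satisfies inequality $j$, Lemma~\ref{lem:code} gives two distinct values $a_j,b_j\in\dom(N_j)$ on which all the ports $B_{y,j}$ agree.

Next consider a port $B$ of the $j$th signal line. Let $\beta$ be the bit that $F_B$ must output, so that $\beta=V_{j-1}$ or $\beta=[N_j=K_j]$. This is a nonconstant function of $\key(B)$; in the second case we use $a_j\ne b_j$. For each value $v$ of $V_j$, the rule of $F_B$ maps $B$ to $\beta$. It is thus a map from $\{0,1\}$ onto itself, and so a bijection. Hence $B=\beta\oplus\epsilon(v)$ for some bit $\epsilon(v)$, where $\oplus$ is addition modulo $2$. By Lemma~\ref{lem:rigid}, $B$ is a bijective function of $V_j$ when its key is fixed, so $\epsilon(0)\ne\epsilon(1)$. There are therefore constants $\gamma_j,\delta_j$ such that
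\begin{equation}\label{eq:xor}
H_j=V_j\oplus V_{j-1}\oplus\gamma_j,\qquad M_j=V_j\oplus[N_j=K_j]\oplus\delta_j.
\end{equation}

Now define two settings by requiring, for all $j$, that
\begin{align*}
K_j&=a_j, & N_j&=a_j, & V_j&=0 &&\text{in the first setting},\\
K_j&=a_j, & N_j&=b_j, & V_j&=1 &&\text{in the second setting}.
\end{align*}
In each setting, choose the spare senders so that the first relay of every size line is $0$. Lemma~\ref{lem:rigid} shows that such settings exist. They agree on the nodes $K_j$ and on the first relays of the size lines. They agree on the ports of the size lines by the choice of $a_j$ and $b_j$, and on the ports of the signal lines by \eqref{eq:xor}. They disagree on $V_m$, as required.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:main}. Given a system, apply Lemma~\ref{lem:color} and construct the diagram. By Lemmas~\ref{lem:immaterial} and~\ref{lem:material}, $Z$ is material for $X$ iff the system has a solution. By Lemma~\ref{lem:arith}, materiality is r.e.-hard for these instances.

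To see that materiality is r.e.\ for all diagrams, fix the domains. There are then finitely many policies, and the value of each is a polynomial in the probabilities and utilities. So the witnesses form a relatively open subset of the space of parameters, and if there is a witness, there is one with rational parameters. Such models can be enumerated, and each can be solved exactly.

Turning to Theorem~\ref{thm:criteria}, suppose that a sound criterion omitted only finitely many immaterial triples with six utility nodes. Then the set of all such triples would be r.e. Since materiality is also r.e., it would be decidable for six utility nodes, contradicting Theorem~\ref{thm:main}. This proves (a). For (b), note that for fixed domains, the existence of a witness is expressed by a first-order sentence over the ordered field of real numbers. The truth of such sentences is decidable \citep{Tarski51}. A computable bound would leave only finitely many choices of domain sizes to test, so materiality would again be decidable. \qed

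\section{Discussion}

We have shown that the graph of an influence diagram can encode any Diophantine equation, in such a way that an observation can have value exactly when the equation is solvable. The completeness theorem for soluble diagrams therefore has no extension to all diagrams, however the criterion is strengthened. The difficulty does not come from probabilistic inference, since our chance variables are independent and, in the witnesses, uniform. It comes from the freedom that decisions have in choosing how to encode what they tell one another.

Our construction needs six utility nodes, and we do not know whether materiality is decidable with fewer. We cannot simply merge the six nodes into one. The merged diagram would admit models in which the payoffs of different tasks interact, and Lemma~\ref{lem:plan} depends on excluding them. The case of one utility node seems the most interesting. Proposition~\ref{prop:example} shows that a complete criterion for that case, if there is one, must account for recoding as well as for conditional independence.

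The proof also depends on the graph leaving the number of actions unspecified. If the domains are given, materiality is decidable, as we saw in the proof of Theorem~\ref{thm:criteria}. A modeler often knows something between these two extremes, for example, that one decision has at least as many actions as another. Lemma~\ref{lem:implement} shows how such knowledge can justify deleting an edge. It would be useful to have efficient sound criteria that take comparisons of this kind as part of their input.

\begin{thebibliography}{99}

\bibitem[Ahlswede et~al.(2000)]{ACLY00}
R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung. Network information flow. \emph{IEEE Transactions on Information Theory}, 46(4):1204--1216, 2000.

\bibitem[Berker et~al.(2026)]{Berker26}
R.~E. Berker, I.~Anagnostides, E.~Tewolde, B.~H. Zhang, T.~Sandholm, and V.~Conitzer. What you earn from what you learn: Characterization and complexity of the value of information. arXiv:2610.19488, 2026.

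\bibitem[Carey et~al.(2024)]{CLE24}
R.~Carey, S.~Lee, and R.~J. Evans. Toward a complete criterion for value of information in insoluble decision problems. arXiv:2407.09883, 2024.

\bibitem[Davis(1973)]{Davis73}
M.~Davis. Hilbert's tenth problem is unsolvable. \emph{American Mathematical Monthly}, 80(3):233--269, 1973.

\bibitem[Everitt et~al.(2021)]{Everitt21}
T.~Everitt, R.~Carey, E.~Langlois, P.~A. Ortega, and S.~Legg. Agent incentives: A causal perspective. In \emph{Proc.\ AAAI}, 2021.

\bibitem[Fagiuoli and Zaffalon(1998)]{FZ98}
E.~Fagiuoli and M.~Zaffalon. A note about redundancy in influence diagrams. \emph{International Journal of Approximate Reasoning}, 19, 1998.

\bibitem[Howard(1966)]{Howard66}
R.~A. Howard. Information value theory. \emph{IEEE Transactions on Systems Science and Cybernetics}, 2(1):22--26, 1966.

\bibitem[Howard and Matheson(1984)]{HM84}
R.~A. Howard and J.~E. Matheson. Influence diagrams. In \emph{Readings on the Principles and Applications of Decision Analysis}, volume~2. Strategic Decisions Group, 1984.

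\bibitem[Lauritzen and Nilsson(2001)]{LN01}
S.~L. Lauritzen and D.~Nilsson. Representing and solving decision problems with limited information. \emph{Management Science}, 47(9):1235--1251, 2001.

\bibitem[Lee and Bareinboim(2020)]{LB20}
S.~Lee and E.~Bareinboim. Characterizing optimal mixed policies: Where to intervene and what to observe. In \emph{Proc.\ NeurIPS}, 2020.

\bibitem[Li(2023)]{Li23}
C.~T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. \emph{IEEE Transactions on Information Theory}, 69(6), 2023. arXiv:2205.11461.

\bibitem[Mahajan and Tatikonda(2015)]{MT15}
A.~Mahajan and S.~Tatikonda. An algorithmic approach to identify irrelevant information in sequential teams. \emph{Automatica}, 61:178--191, 2015.

\bibitem[Matiyasevich(1970)]{Mat70}
Yu.~V. Matiyasevich. Enumerable sets are Diophantine. \emph{Doklady Akademii Nauk SSSR}, 191:279--282, 1970.

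\bibitem[Mau\'a et~al.(2012)]{MCZ12}
D.~D. Mau\'a, C.~P. de~Campos, and M.~Zaffalon. Solving limited memory influence diagrams. \emph{Journal of Artificial Intelligence Research}, 44:97--140, 2012.

\bibitem[Milch and Koller(2008)]{MK08}
B.~Milch and D.~Koller. Ignorable information in multi-agent scenarios. Technical Report MIT-CSAIL-TR-2008-029, MIT, 2008.

\bibitem[Nielsen and Jensen(1999)]{NJ99}
T.~D. Nielsen and F.~V. Jensen. Welldefined decision scenarios. In \emph{Proc.\ UAI}, 1999.

\bibitem[Nilsson and Lauritzen(2000)]{NL00}
D.~Nilsson and S.~L. Lauritzen. Evaluating influence diagrams using LIMIDs. In \emph{Proc.\ UAI}, 2000.

\bibitem[Robinson(1949)]{Robinson49}
J.~Robinson. Definability and decision problems in arithmetic. \emph{Journal of Symbolic Logic}, 14(2):98--114, 1949.

\bibitem[Shachter(1998)]{Shachter98}
R.~D. Shachter. Bayes-ball: The rational pastime. In \emph{Proc.\ UAI}, 1998.

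\bibitem[Tarski(1951)]{Tarski51}
A.~Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, second edition, 1951.

\bibitem[Van~Merwijk et~al.(2022)]{MCE22}
C.~van Merwijk, R.~Carey, and T.~Everitt. A complete criterion for value of information in soluble influence diagrams. In \emph{Proc.\ AAAI}, 2022. arXiv:2202.11629.

\end{thebibliography}

\end{document}
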